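\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\witt}{Witt}

\begin{document}

\title[A non-commutative Levine homomorphism]{A non-commutative Levine homomorphism for homology cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the subgroup of the homology cobordism group of homology cylinders which is generated by tying knots along closed curves of a surface.
We show that it maps onto a graph product of algebraic knot concordance groups, with one factor for each closed curve, in which two factors commute exactly when the curves are disjoint.
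Thus the order in which the knots are tied is an invariant of topological homology cobordism.
As a consequence we find all relations among the mapping classes and the cylinders obtained by tying torus knots along simple closed curves.
In the same way the figure-eight knot gives a right-angled Coxeter group.
The main tool is a Massey product of four classes in twisted Alexander modules.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Sigma = \Sigma_{g,n}$ for a compact connected oriented surface having genus $g$ and $n$ boundary circles, $\pi$ for its fundamental group and $\mathcal{M}_{g,n}$ for its mapping class group.
We assume throughout that $\pi \neq 1$.

Homology cylinders over $\Sigma$ go back to Goussarov~\cite{Go} and Habiro~\cite{Hab}.
Their homology cobordism classes form a group $\mathcal{H}_{g,n}$ which contains $\mathcal{M}_{g,n}$ \cite{GL, Le2, CFK}.
This group has a smooth and a topological version, and our results hold for both.

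Besides mapping classes, the basic elements of $\mathcal{H}_{g,n}$ come from knots.
A framed knot $\eta \subset \Sigma \times [0,1]$ and a knot $K \subset S^3$ give a homology cylinder $M(\eta, K)$, in which a tubular neighborhood of $\eta$ is replaced by the exterior of $K$.
This operation is called \textit{infection}.
Cha, Friedl and Kim~\cite{CFK} computed the abelian Reidemeister torsion of such cylinders in their proof that $\mathcal{H}_{g,n}$ is not finitely generated.
Kitayama~\cite{Ki} introduced homology cylinders of order $m$, their cobordism groups $\mathcal{H}_{g,n}^{(m)}$ and Torelli-type subgroups $\mathcal{IH}_{g,n}^{(m)}$.
He studied them through the non-commutative torsion of infections along curves deep in the derived series of $\pi$.
Signature and Witt class invariants of homology cylinders were developed in \cite{CHH, So}.

Infections act trivially on every nilpotent quotient of $\pi$, so that the Johnson homomorphisms do not see them.
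The torsion and signature computations just mentioned add up contributions of the individual knots, and do not record the order in which the knots are tied.
We ask which relations hold among infections.
For Dehn twists there is a model answer, due to Koberda~\cite{Ko}: sufficiently high powers of finitely many twists generate a right-angled Artin group.

By a \textit{curve} we mean a conjugacy class, up to inversion, of a nontrivial element of $\pi$ which is not a proper power.
It need not be simple.
Let $\mathcal{X}$ be the graph whose vertices are the curves, two distinct curves being adjacent if they have disjoint representatives.
Let $\mathcal{J}_{g,n} \subset \mathcal{H}_{g,n}$ be the subgroup generated by all $M(\eta, K)$ such that $\eta$ represents a curve.
We denote by
\[ \mathcal{G} \cong \Z^{\infty} \oplus (\Z/2)^{\infty} \oplus (\Z/4)^{\infty} \]
Levine's algebraic concordance group~\cite{Le1}, and by $\overline{\mathcal{G}}$ its quotient by rational algebraic concordance~\cite{Ch1}.
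The Levine--Tristram signatures factor through $\overline{\mathcal{G}}$.
For a curve $c$ we put $G_c := \mathcal{G}$ if the class of $c$ in $H_1(\Sigma)$ is indivisible, and $G_c := \overline{\mathcal{G}}$ otherwise.
Our main result is the following.

\begin{thm}[Theorem \ref{thm_main}] \label{thm_I1}
There is an epimorphism from $\mathcal{J}_{g,n}$ onto the graph product of the groups $G_c$ over $\mathcal{X}$.
It sends $M(\eta, K)$ to the class of $K$ in $G_c$, where $c$ is the curve represented by $\eta$.
\end{thm}

For the annulus this is Levine's homomorphism.
In general it says that, up to algebraic concordance, a product of infections can be trivial only for the evident reasons: knots tied along the same curve cancel, and disjoint curves commute.

For simple closed curves the evident relations do hold in $\mathcal{H}_{g,n}$, and we obtain presentations.
Let $T_c(K)$ be the infection along a simple closed curve $c \subset \Sigma \times \frac{1}{2}$ with the surface framing, and let $\mathcal{X}^s \subset \mathcal{X}$ be the subgraph spanned by the simple curves.

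\begin{thm}[Corollaries \ref{cor_S}, \ref{cor_M}] \label{thm_I2}
(i) The elements $T_c(K)$, with $c \in \mathcal{X}^s$ and $K$ a torus knot, generate the graph product over $\mathcal{X}^s$ of copies of the concordance group of torus knots.
Together with $\mathcal{M}_{g,n}$ they generate the semidirect product of this right-angled Artin group and $\mathcal{M}_{g,n}$.

(ii) For the figure-eight knot $K$, the elements $T_c(K)$, with $c$ ranging over the homologically nontrivial simple curves, generate the right-angled Coxeter group of the graph spanned by these curves.
\end{thm}

In contrast with the case of Dehn twists, no powers are needed, and all the curves are used at once.
Kitayama asked whether $\mathcal{IH}_{g,n}^{(m)} \to \mathcal{H}_{g,n}$ is injective.
We do not settle this, but Theorem \ref{thm_I1} gives a positive answer on large subgroups.

\begin{thm}[Corollary \ref{cor_K}] \label{thm_I3}
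Suppose that $\chi(\Sigma) < 0$.
For every $m$, Kitayama's cylinders generate a subgroup of $\mathcal{IH}_{g,n}^{(m)}$ whose image in $\mathcal{H}_{g,n}$ maps onto a free product of infinitely many copies of $\overline{\mathcal{G}}$.
In particular, $\mathcal{IH}_{g,n}^{(m)}$ has a free subgroup of infinite rank which injects into $\mathcal{H}_{g,n}$.
\end{thm}

We do not know whether the epimorphism of Theorem \ref{thm_I1} extends to all cylinders acting trivially on the nilpotent quotients.

A null-cobordism of a product of infections determines Lagrangians in the Blanchfield forms of the knots.
We show that a Massey product of four classes in these Lagrangians vanishes, and that it can be computed from the order of the factors.
The idea of a secondary obstruction defined on a Lagrangian is due to Casson and Gordon~\cite{CG}; see also \cite{COT}.
For Massey products in link concordance see \cite{Co}.
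The closest obstruction known to us is that of Park and Powell~\cite{PP}, who restrict triple linking numbers of derivatives of knots under a homology ribbon hypothesis.
Here no such hypothesis is needed, because the intermediate products have coefficients for which every homology cobordism is acyclic.
Our use of $p$-coverings follows \cite{Ch2, So}, and the coverings themselves come from work of Boggi and Zalesskii~\cite{BZ}.
For the related fact that string links do not commute modulo concordance and pure braids, see Kuzbary~\cite{Ku}.

Section \ref{sec_2} contains the definitions.
The Massey product identity is proved in Section \ref{sec_3}.
In Section \ref{sec_4} we construct a covering to which the identity applies, and compute the forms which occur there.
Section \ref{sec_5} derives the theorems by reducing words.
Homology has integral coefficients when none are indicated.

\section{Definitions} \label{sec_2}

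\subsection{Infection}
A \textit{homology cylinder} over $\Sigma$ is a compact oriented $3$-manifold $M$ with an identification $\partial M = \partial(\Sigma \times [0,1])$ such that the inclusions of $\Sigma \times 1$ and $\Sigma \times 0$ are homology equivalences.
A product is formed by stacking, with the first factor on top.
The class of $M$ in $\mathcal{H}_{g,n}$ is trivial if $M \cup_{\partial} -(\Sigma \times [0,1])$ bounds a compact oriented $4$-manifold into which both pieces include by homology equivalences.
The inverse is obtained by reversing the orientation and exchanging top and bottom.
See \cite{CFK} for details.

We fix an orientation of each curve.

\begin{defn}
Let $\eta$ be a framed oriented knot in the interior of $\Sigma \times [0,1]$ which represents a curve, and let $\nu$ be its tubular neighborhood.
Let $E_K$ be the exterior of an oriented knot $K \subset S^3$.
We obtain $M(\eta, K)$ by replacing $\nu$ with $E_K$, compatibly with the orientations.
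The meridian of $K$ is identified with the framing longitude of $\eta$, and the longitude of $K$ with a meridian of $\eta$.
\end{defn}

There is a homology equivalence $E_K \to \nu$ which is the identity on the boundary.
It extends to a \textit{collapse map} $M(\eta, K) \to \Sigma \times [0,1]$.
The inverse of $M(\eta, K)$ is $M(\eta', -K)$, where $\eta'$ is the reflection of $\eta$ in $\Sigma \times \frac{1}{2}$ and $-K$ is the concordance inverse of $K$.

Given groups indexed by the vertices of a graph, their \textit{graph product} is the quotient of the free product in which groups at adjacent vertices commute.
The graph product over an induced subgraph is a retract of it.

\subsection{Linking forms} \label{subsec_L}
Let $R \supset \Q$ be a discrete valuation ring with an involution and a uniformizer $f = \bar{f}$.
A \textit{linking form} is an $R$-module $A$ of finite length with a nonsingular hermitian pairing $\lambda \colon A \times A \to R[f^{-1}]/R$.
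A submodule $I$ is \textit{isotropic} if $I \subset I^{\perp}$, and \textit{Lagrangian} if $I = I^{\perp}$.
We use the same words for hermitian spaces over a field.

If $I$ is isotropic and $P$ is Lagrangian, then the image of $P \cap I^{\perp}$ in $I^{\perp}/I$ is Lagrangian.
We call it the \textit{reduction} of $P$.
If $I$ is maximal isotropic, then $I^{\perp}/I$ is annihilated by $f$, and
\[ \langle x, x' \rangle := f \lambda(x, x') \bmod f \]
is an anisotropic hermitian form over the residue field.
Its Witt class depends only on $(A, \lambda)$ and $f$.

Over $\Q[t^{\pm 1}]$ with $\bar{t} = t^{-1}$, a linking form is Witt trivial if and only if its localizations at all self-conjugate primes are.
The group $\mathcal{G}$ is the group of Witt classes $[K]$ of rational Blanchfield forms of knots \cite{Le1, Ke}.
The group $\overline{\mathcal{G}}$ is its quotient by the classes which vanish after a substitution $t \mapsto t^q$ for some $q > 0$.
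We recall that the Witt group $\witt(\F)$ of hermitian forms over a number field has no odd torsion \cite{Sc}.

\begin{lem} \label{lem_an}
An anisotropic hermitian space over $\F$ remains anisotropic over $\F(z_1, \dots, z_l)$, where $\bar{z}_i = z_i^{-1}$.
\end{lem}

\begin{proof}
We adjoin one variable $z$ at a time.
A nonzero isotropic vector can be rescaled to be regular and nonzero at $z = 1$, and its value there is isotropic.
\end{proof}

\section{Massey products and homology cobordisms} \label{sec_3}

In this section $\Sigma$ is closed.
We allow rational homology cobordisms, since the results will be applied to coverings.

\subsection{The Lagrangians}
Let $\nu_{\alpha}$ be finitely many disjoint solid tori with oriented cores in the interior of $\Sigma \times [0,1]$.
Let $M$ be obtained by replacing each $\nu_{\alpha}$ with a cyclic covering $E_{\alpha}$ of a knot exterior, of prime power degree (possibly $1$).
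We require that a lift $F_{\alpha} \subset E_{\alpha}$ of a Seifert surface is bounded by a meridian of $\nu_{\alpha}$, and we orient it as a meridian disk.
Then there is a rational homology equivalence $E_{\alpha} \to \nu_{\alpha}$ which is the identity on the boundary.

Let $W$ be a compact oriented topological $4$-manifold such that
\[ \partial W = M \cup_{\partial} S, \qquad S = -(\Sigma \times [0,1]), \qquad H_*(W, S; \Q) = 0. \]
We regard $L := H_1(W)/\text{torsion}$ as a lattice in $H_1(\Sigma; \Q)$, and let $a_{\alpha} \in L$ be the class of the core of $\nu_{\alpha}$.
We assume that \textit{the $a_{\alpha}$ are nonzero, and any two are equal or linearly independent}.
Inside group rings we write lattices multiplicatively, with the involution $z \mapsto z^{-1}$.

By \cite{We} the pair $(W, \partial W)$ is homotopy equivalent, relative to $\partial W$, to a finite simplicial pair.
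We take $S$, the $E_{\alpha}$ and the $F_{\alpha}$ to be subcomplexes, and use simplicial cochains with the Alexander--Whitney product.
If $\OO$ is a commutative ring, $\phi \colon L \to \OO^{\times}$ a character and $Z$ an $\OO$-module, then $Z^{\phi}$ denotes the resulting local system.

\begin{lem} \label{lem_ac}
Let $(X, Y)$ be a finite pair with $H_*(X, Y; \Q) = 0$ and a homomorphism $\pi_1 X \to L$.
Let $\OO$ be a local $\Q$-algebra with residue field $\kappa$.
Suppose that the reduction of $\phi \colon L \to \OO^{\times}$ is trivial, or induces an injection $\Q[L] \to \kappa$.
Then $H^*(X, Y; Z^{\phi}) = 0$ for every $\OO$-module $Z$.
\end{lem}

\begin{proof}
The chain complex over $\Q[L]$ is acyclic after augmentation, and hence over the field of fractions.
In both cases it is therefore acyclic over $\kappa$.
By Nakayama's lemma it is contractible over $\OO$.
\end{proof}

\begin{defn}
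A \textit{place} of class $a$ is a triple $\theta = (a, e, f)$ as follows:

(i) $a$ is one of the $a_{\alpha}$,

(ii) $e \in H_1(\Sigma; \Q)$ is a positive rational multiple of $a$ with $L \cap \Q a \subset \Z e$,

(iii) $f \in \Q[e^{\pm 1}]$ is irreducible, $\bar{f} = f$, and $f$ does not divide $a - 1$.
\end{defn}

For a place $\theta$ we put $L_{\theta} := L + \Z e$ and consider the discrete valuation rings
\[ R^0 := \Q[e^{\pm 1}]_{(f)} \subset R := \Q[L_{\theta}]_{(f)}. \]
Their residue fields are denoted by $\F_{\theta} \subset \K_{\theta}$.
Since $e$ is indivisible in $L_{\theta}$, this extension is of the kind considered in Lemma \ref{lem_an}.
We put $Q^0 := R^0[f^{-1}]/R^0$ and $Q := R[f^{-1}]/R$, with the tautological characters.

If $a_{\alpha} = a$, then $\partial E_{\alpha}$ is acyclic over $R^0$ and $E_{\alpha}$ is acyclic over $R^0[f^{-1}]$.
By Poincar\'e duality
\[ A_{\alpha} := H^1(E_{\alpha}, \partial E_{\alpha}; Q^0), \qquad \lambda(x, x') := (\delta \tilde{x} \cup \overline{x'})[E_{\alpha}] \]
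is a linking form.
Here $\tilde{x}$ is a lift of a cocycle to $R^0[f^{-1}]$, so that $\delta \tilde{x}$ represents the Bockstein of $x$.
For a knot exterior this is the localized Blanchfield form.
We fix a maximal isotropic submodule $I_{\alpha} \subset A_{\alpha}$ and put $V_{\theta, \alpha} := I_{\alpha}^{\perp}/I_{\alpha}$.

\begin{prop} \label{prop_L}
We have
\[ H^1(\partial W, S; Q) = \bigoplus_{a_{\alpha} = a} A_{\alpha} \otimes_{R^0} R, \]
and the image $P$ of $H^1(W, S; Q)$ in this module is Lagrangian.
\end{prop}

\begin{proof}
Let $M_0$ be the complement of the interiors of all the $E_{\alpha}$ in $M$.
If $a_{\alpha} \neq a$, then $R$ contains the field $\Q(a_{\alpha})$.
Hence $a_{\alpha} - 1$ is a unit of $R$ for every $\alpha$, and each $(\nu_{\alpha}, \partial \nu_{\alpha})$ is acyclic.
It follows that
\[ H^i(M_0, \partial M; Q) \cong H^i(\Sigma \times [0,1], \partial; Q) \cong H^{i-1}(\Sigma; Q), \]
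which vanishes for $i \leq 1$.
Therefore $H^1(\partial W, S; Q) = H^1(M, \partial M; Q)$ is the sum of the modules $H^1(E_{\alpha}, \partial E_{\alpha}; Q)$.
Those with $a_{\alpha} \neq a$ vanish, since $E_{\alpha}$ and its boundary are acyclic over $\Q(a_{\alpha})$.
The others are $A_{\alpha} \otimes R$ by flatness.

Since $H^0(S; Q) = 0$, the module $A := H^1(\partial W, S; Q)$ injects into $H^1(\partial W; Q)$.
Thus $z \in A$ lies in $P$ if and only if it extends to an absolute class on $W$.
As $Q$ is injective, Poincar\'e duality shows that this holds if and only if $(\bar{v} \cup z)[\partial W] = 0$ for all $v \in H^2(W; R)$.

By Lemma \ref{lem_ac}, $H^*(W; R[f^{-1}]) \cong H^*(S; R[f^{-1}])$, which vanishes in degree $2$.
So every $v$ is the Bockstein of some $z' \in H^1(W; Q)$.
Moreover, $H^1(S; R[f^{-1}]) \to H^1(S; Q)$ is onto, because $H^2(S; R) = 0$.
We may therefore change $z'$ by a class with zero Bockstein so that it comes from $H^1(W, S; Q)$.
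Hence $z \in P$ if and only if $z \in P^{\perp}$.
\end{proof}

We denote by
\[ P_{\theta} \subset \bigoplus_{a_{\alpha} = a} V_{\theta, \alpha} \otimes_{\F_{\theta}} \K_{\theta} \]
the reduction of $P$ with respect to $\bigoplus I_{\alpha} \otimes R$.
We write $\alpha \prec \beta$ if some level surface $\Sigma \times s$ has $\nu_{\alpha}$ above it and $\nu_{\beta}$ below it.
The aim of this section is the following identity.

\begin{thm} \label{thm_M}
Let $\theta = (a, e, f)$ and $\theta' = (b, e', f')$ be places with intersection number $a \cdot b \neq 0$.
Suppose that $\alpha \prec \beta$ or $\beta \prec \alpha$ whenever $a_{\alpha} = a$ and $a_{\beta} = b$.
Then for all $x, x' \in P_{\theta}$ and $y, y' \in P_{\theta'}$,
\[ \sum_{\alpha \prec \beta} \langle x_{\alpha}, x'_{\alpha} \rangle \otimes \langle y_{\beta}, y'_{\beta} \rangle = 0 \quad \text{in } \K_{\theta} \otimes_{\Q} \K_{\theta'}. \]
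\end{thm}

\subsection{Products of two classes}
The Alexander modules of $W$ need not be semisimple, so we cannot compute over the residue fields.
Instead we give each of the four classes its own denominator.

Let $L'' := L_{\theta} + L_{\theta'}$ and $B := \Q[L_{\theta} \oplus L_{\theta'} \oplus L'']$.
Let $\chi, \chi', \psi$ be the inclusions of the three summands into $B^{\times}$.
We define characters
\[ \phi_1 := \chi, \quad \phi_2 := \chi^{-1} \psi \quad \text{of } L_{\theta}, \qquad \phi_3 := \chi', \quad \phi_4 := \chi'^{-1} \psi^{-1} \quad \text{of } L_{\theta'}. \]
Their product is trivial on $L$.

Consider the ideal generated by $\chi(f)$, $\chi'(f')$ and the elements $\psi(z) - 1$, for $z$ in a basis of $L''$.
The quotient of $B$ by it is a Laurent polynomial ring over $\F_{\theta} \otimes_{\Q} \F_{\theta'}$, which is a product of fields.
Let $\m$ be a minimal prime over this ideal, and let $\OO := B_{\m}$, with residue field $\kappa$.
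Then $\OO$ is a regular local ring, and the listed generators are a regular system of parameters.
The ring $\K_{\theta} \otimes_{\Q} \K_{\theta'}$ embeds in the product of the fields $\kappa$ for the various $\m$.
Hence it suffices to prove Theorem \ref{thm_M} in $\kappa$.

The $\phi_i$ extend to local homomorphisms from the valuation rings of $\theta$ and $\theta'$ to $\OO$.
Modulo $\m$ we have $\phi_2(r) \equiv \phi_1(\bar{r})$ and $\phi_4(r) \equiv \phi_3(\bar{r})$.
We put
\[ f_1 := \phi_1(f), \quad f_2 := \phi_2(f), \quad f_3 := \phi_3(f'), \quad f_4 := \phi_4(f'). \]
Since $f = \bar{f}$ has simple roots, $f_1 - f_2$ is a unit multiple of $\psi(e) - 1$.
So is $\psi(a) - 1$.
The same applies to $\theta'$, and there are units $\epsilon, \epsilon' \in \OO$ with
\[ \psi(a) - 1 = \epsilon (f_1 - f_2), \qquad \psi(b)^{-1} - 1 = \epsilon' (f_3 - f_4). \]
As $a$ and $b$ are linearly independent, $f_1, \dots, f_4$ is part of a regular system of parameters.

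Let $Q_i := \OO[f_i^{-1}]/\OO$, and let $Q_{12} := Q_1 \otimes_{\OO} Q_2$, and so on.
Dividing by $f_1 f_2$, by $f_3 f_4$ and by $f_1 f_2 f_3 f_4$ respectively, we get inclusions
\begin{gather*}
Z := \OO/(f_1, f_2) \subset Q_{12}, \qquad Z' := \OO/(f_3, f_4) \subset Q_{34}, \\
Z \otimes_{\OO} Z' = \OO/(f_1, \dots, f_4) \subset Q_{1234}.
\end{gather*}

\begin{lem} \label{lem_cup}
Let $a_{\alpha} = a$ and $x, x' \in I_{\alpha}^{\perp} \otimes R$.
Then
\[ \phi_1 x \cup \phi_2 x' \in H^2(E_{\alpha}, \partial E_{\alpha}; Q_{12}^{\psi}) \]
is the image of a class $\zeta_{\alpha}$ with coefficients in $Z^{\psi}$.
The reduction of $\zeta_{\alpha}$ modulo $\m$ takes the value $\epsilon^{-1} \langle x, x' \rangle$ on $F_{\alpha}$.
\end{lem}

\begin{proof}
We drop the index $\alpha$.
Cutting $E$ along $F$, we get chains in the infinite cyclic covering with $\partial \hat{E} = (a - 1) \hat{F}$ modulo the boundary.
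Let $N$ be an $\OO$-module.
By Lemma \ref{lem_ac}, applied to the mapping cylinder of $E \to \nu$, evaluation on $\hat{F}$ identifies $H^2(E, \partial E; N^{\psi})$ with the kernel of $\psi(a) - 1$ on $N$.
For $N = Z$ this kernel is all of $Z$.
So it is enough to compute the value of the product on $\hat{F}$.
By bilinearity we may assume that $x, x' \in I^{\perp}$.

Choose lifts $\tilde{x}, \tilde{x}'$ of cocycles to $R^0[f^{-1}]$, and put
\[ \xi := (\phi_1 \tilde{x} \cup \phi_2 \tilde{x}')(\hat{F}) \in \OO[(f_1 f_2)^{-1}]. \]
The cochains $\delta \tilde{x}$ and $\delta \tilde{x}'$ have values in $R^0$.
The Leibniz rule therefore gives $\epsilon (f_1 - f_2) \xi = \xi_2 - \xi_1$, where
\begin{align*}
\xi_2 &:= (\phi_1 \delta \tilde{x} \cup \phi_2 \tilde{x}')(\hat{E}) \in \OO[f_2^{-1}], \\
\xi_1 &:= (\phi_1 \tilde{x} \cup \phi_2 \delta \tilde{x}')(\hat{E}) \in \OO[f_1^{-1}].
\end{align*}
Since $x, x' \in I^{\perp}$, we can write $(\delta \tilde{x} \cup \overline{\tilde{x}'})(\hat{E}) = \rho / f$, where $\rho \in R^0$ represents $\langle x, x' \rangle$.
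For $r \in R^0$ we have $\phi_2(r) \equiv \phi_1(\bar{r})$ modulo $f_1 - f_2$.
Hence
\[ \xi_2 = \phi_1(\rho) / f_2 + (f_1 - f_2) \xi_3 \quad \text{for some } \xi_3 \in \OO[f_2^{-1}]. \]
Using $1/f_2 - 1/f_1 = (f_1 - f_2)/f_1 f_2$, we obtain
\[ (f_1 - f_2) \left( \epsilon \xi - \frac{\phi_1(\rho)}{f_1 f_2} - \xi_3 \right) = \frac{\phi_1(\rho)}{f_1} - \xi_1 \in \OO[f_1^{-1}]. \]
The ring $\OO$ is factorial and the prime $f_2$ does not divide $f_1 - f_2$.
So the expression in the large parentheses lies in $\OO[f_1^{-1}]$.
Thus $\xi = \epsilon^{-1} \phi_1(\rho) / f_1 f_2$ in
\[ Q_{12} = \OO[(f_1 f_2)^{-1}] / (\OO[f_1^{-1}] + \OO[f_2^{-1}]), \]
as required.
\end{proof}

In the same way, for $a_{\beta} = b$ the product $\phi_3 y \cup \phi_4 y'$ comes from a class $\zeta'_{\beta}$ with coefficients in $(Z')^{\psi^{-1}}$.
Its reduction takes the value $\epsilon'^{-1} \langle y, y' \rangle$ on $F_{\beta}$.

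\subsection{The product of four classes}

\begin{proof}[Proof of Theorem \ref{thm_M}]
We lift $x$ and $x'$ to classes in $H^1(W, S; Q)$ whose restrictions to $\partial W$ lie in $\bigoplus I_{\alpha}^{\perp} \otimes R$.
By Proposition \ref{prop_L} they are represented by cocycles on $W$ which vanish on $\partial W$ outside the interiors of the $E_{\alpha}$ with $a_{\alpha} = a$.
We do the same for $y$ and $y'$.
Applying $\phi_1, \dots, \phi_4$, we get cocycles on $(W, S)$ with coefficients in $Q_1^{\phi_1}, \dots, Q_4^{\phi_4}$, which we again call $x, x', y, y'$.

The character $\phi_1 \phi_2 = \psi$ is trivial modulo $\m$.
The reduction of $\phi_2 \phi_3$ is $\chi^{-1} \chi'$.
Here $\chi$ and $\chi'$ are independent generic points of cosets of two different subtori of codimension one.
So $\chi^{-1} \chi'$ induces an injection $\Q[L] \to \kappa$.
By Lemma \ref{lem_ac} there are $1$-cochains $u$ and $w$ on $(W, S)$ with
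\[ \delta u = x \cup x', \qquad \delta w = x' \cup y. \]
Then $(u \cup y + x \cup w) \cup y'$ is a $3$-cocycle on $W$ with constant coefficients $Q_{1234}$.
It therefore vanishes on $[\partial W]$.
On each $3$-simplex of $\partial W$ one of $x$ and $y'$ is identically zero, so the term $x \cup w \cup y'$ contributes nothing.
We are left with
\begin{equation} \label{eq_S}
\sum_{a_{\beta} = b} (u \cup y \cup y')[E_{\beta}] = 0.
\end{equation}
Note that $u$ is a cocycle on each of these $E_{\beta}$.

By Lemma \ref{lem_cup}, on $M$ we have $x \cup x' = \zeta + \delta u_0$.
Here $\zeta = \sum \zeta_{\alpha}$ is a cocycle with values in $Z$, and $\zeta$ and $u_0$ are supported in the interiors of the $E_{\alpha}$ with $a_{\alpha} = a$.
Lemma \ref{lem_ac} applies to $(M, \Sigma \times 1)$ and $\psi$.
It gives a $1$-cochain $v$ on $(M, \Sigma \times 1)$ with values in $Z$ such that $\delta v = \zeta$.
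It also shows that $u - u_0 - v$ is a coboundary on $M$.
Thus $u$ and $v$ are cohomologous on each $E_{\beta}$ with $a_{\beta} = b$, and \eqref{eq_S} becomes
\[ \sum_{a_{\beta} = b} (v \cup \zeta'_{\beta})[E_{\beta}] = 0 \quad \text{in } \OO/(f_1, \dots, f_4). \]

We now reduce modulo $\m$, so that all coefficients become the constant system $\kappa$.
Let $\ell_{\beta} \subset \partial \nu_{\beta}$ be a longitude of $\nu_{\beta}$.
Then $\zeta'_{\beta}$ is $\epsilon'^{-1} \langle y_{\beta}, y'_{\beta} \rangle$ times the Poincar\'e dual of $\ell_{\beta}$.
Hence
\begin{equation} \label{eq_R}
\sum_{a_{\beta} = b} v(\ell_{\beta}) \langle y_{\beta}, y'_{\beta} \rangle = 0 \quad \text{in } \kappa.
\end{equation}
To compute $v(\ell_{\beta})$, take the vertical singular annulus in $\Sigma \times [0,1]$ from $\ell_{\beta}$ up to $\Sigma \times 1$.
Its intersection number with the core of a solid torus $\nu_{\alpha}$ of class $a$ is $\pm a \cdot b$ if $\alpha \prec \beta$, with a sign independent of $\alpha$ and $\beta$.
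It is $0$ if $\beta \prec \alpha$.
Replacing meridian disks by Seifert surfaces, we turn the annulus into a $2$-chain in $M$.
Evaluating $\delta v = \zeta$ on this chain gives
\[ v(\ell_{\beta}) = \pm (a \cdot b) \, \epsilon^{-1} \sum_{\alpha \prec \beta} \langle x_{\alpha}, x'_{\alpha} \rangle. \]
Since $a \cdot b \neq 0$, the theorem follows from \eqref{eq_R}.
\end{proof}

\section{Construction of a covering and computation} \label{sec_4}

Theorem \ref{thm_M} sees only homology classes and their intersection numbers.
In a suitable covering these detect curves and their geometric intersections.
The surface $\Sigma$ is still assumed to be closed.

By a \textit{$p$-covering} we mean a connected regular covering whose deck group is a finite $p$-group.
An \textit{elevation} of a closed curve is a component of its pullback to a covering.
We use the following results for surfaces of genus at least $2$.

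\begin{thm}[{Boggi and Zalesskii~\cite[Sections 2, 3]{BZ}}] \label{thm_BZ}
Let $p$ be a prime.

(i) For every curve there is a $p$-covering in which all its elevations are homotopic to non-separating simple closed curves.

(ii) If two curves have nonzero geometric intersection number, then in some $p$-covering they have elevations with nonzero algebraic intersection number.
\end{thm}

Both properties pass to further finite coverings, the second by the transfer.

\begin{lem} \label{lem_cov}
Let $C$ be a finite set of curves and $p$ an odd prime.
There is a $p$-covering $\widetilde{\Sigma} \to \Sigma$ with the following properties:

(i) the homology class of every elevation of a curve in $C$ is indivisible,

(ii) two such classes are equal or linearly independent, and in the first case they belong to the same curve,

(iii) if $c, d \in C$ are distinct and not adjacent, then every elevation of $c$ has nonzero intersection number with some elevation of $d$.
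\end{lem}

\begin{proof}
For the torus the trivial covering works.
Otherwise we take a hyperbolic metric, and a $p$-covering $\Sigma_1$ in which all elevations of the curves in $C$ are non-separating simple geodesics.
Then (i) holds in every further finite covering.

For each ordered pair $(c', d')$ of distinct elevations in $\Sigma_1$, choose a simple closed geodesic $\sigma$ which crosses $c'$ and does not cross $d'$.
If $d'$ crosses $c'$, take $\sigma = d'$.
If not, such a $\sigma$ exists in $\Sigma_1 \setminus d'$.
Theorem \ref{thm_BZ} (ii) gives a $p$-covering of $\Sigma_1$ for the pair $c', \sigma$.
Let $\widetilde{\Sigma}$ be a $p$-covering of $\Sigma$ which dominates all of these.

In $\widetilde{\Sigma}$ every elevation of $c'$ has nonzero intersection number with some elevation of $\sigma$, since deck transformations over $\Sigma_1$ act transitively on the elevations of $c'$.
This gives (iii).
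On the other hand, the elevations of $d'$ are orthogonal to all elevations of $\sigma$.
So two elevations with dependent classes lie over the same geodesic of $\Sigma_1$.
Their classes agree up to sign by (i), and are related by a deck transformation.
The deck group has odd order, so the sign is positive.
\end{proof}

For the rest of this section we suppose that
\[ M = M(\eta_1, K_1) \cdots M(\eta_r, K_r) \]
is topologically null-cobordant, by a manifold $W$ with $\partial W = M \cup S$.
Let $c_i$ be the curve of $\eta_i$, and let $C$ be the set of these curves.
For $c \in C$ let $G'_c \subset G_c$ be the subgroup generated by the $[K_i]$ with $c_i = c$.

Let $\Delta$ be the product of the Alexander polynomials of the $K_i$.
Since $\Delta(1) = \pm 1$, no root of $\Delta$ is a root of unity of prime power order, or is equal to $1$.
We choose an odd prime $p$ such that no quotient of two distinct roots of $\Delta$ is a root of unity of $p$-power order.
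We then take $\widetilde{\Sigma}$ as in Lemma \ref{lem_cov}.

By Stallings' theorem~\cite{St} the covering extends uniquely to $p$-coverings $\widetilde{M}$ and $\widetilde{W}$.
In particular, $\widetilde{M}$ is the pullback under the collapse map.
The group ring of a $p$-group over $\Z/p$ has a filtration with trivial quotients, so $H_*(\widetilde{W}, \widetilde{S}; \Z/p) = 0$.
Thus $\widetilde{M}$ and $\widetilde{W}$ satisfy the assumptions of Section \ref{sec_3}, and $H_1(\widetilde{\Sigma})$ has index prime to $p$ in $L = H_1(\widetilde{W})/\text{torsion}$.
The pieces $E_{\alpha}$ over $\eta_i$ correspond to the elevations of $c_i$.
Each is the $k$-fold cyclic covering of $E_{K_i}$, where $k$ is the order of $c_i$ in the deck group.

Next we choose the places.
Let $a$ be the class of an elevation of $c \in C$, and let $k$ be the order of $c$ in the deck group.
We put $e := a/kq$, where $q > 0$ is chosen as follows.

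If $c$ is indivisible in $H_1(\Sigma)$, we take $q = 1$.
Then $a$ is indivisible in $L$.
Indeed, a divisor of $a$ in $L$ is prime to $p$ by Lemma \ref{lem_cov} (i), and it divides $k$ because $a$ projects to $kc \in H_1(W) = H_1(\Sigma)$.

Otherwise we take $q$ so divisible that $L \cap \Q a \subset \Z e$, and that the substitution $t \mapsto t^q$ kills every combination of the $[K_i] \in \mathcal{G}$ which vanishes in $\overline{\mathcal{G}}$.
This is possible since these combinations form a finitely generated group.

In both cases the substitution $t = e^q$ embeds $G'_c$ in the Witt group of linking forms over $\Q[e^{\pm 1}]$.
Let $f$ be a self-conjugate irreducible factor of $\Delta(e^q)$.
It is not $e \pm 1$, so we may normalize it so that $\bar{f} = f$.
It does not divide $a - 1 = t^k - 1$.
Hence $\theta = (a, e, f)$ is a place, which we say \textit{lies over} $c$.
Let $\Theta$ be the finite set of all these places.
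We call two of them \textit{linked} if they lie over distinct non-adjacent curves and their classes have nonzero intersection number.

For $\theta \in \Theta$ of class $a$, let $V_{\theta, i}$ be the sum of the $V_{\theta, \alpha}$ such that $E_{\alpha}$ lies over $\eta_i$ and $a_{\alpha} = a$.
It is zero unless $\theta$ lies over $c_i$.

\begin{prop} \label{prop_W}
For $\theta \in \Theta$ over $c$ there is a homomorphism $w_{\theta} \colon G'_c \to \witt(\F_{\theta})$ such that $V_{\theta, i}$ represents $w_{\theta}([K_i])$ whenever $c_i = c$.
If $a$ is the class of an elevation of $c$ and $0 \neq s \in G'_c$, then $w_{\theta}(s) \neq 0$ for some $\theta \in \Theta$ of class $a$.
\end{prop}

\begin{proof}
Let $E_{\alpha} \to E_{K_i}$ be one of the $k$-fold coverings of class $a$.
The local system $Q^0$ on $E_{\alpha}$ is pulled back from $E_{K_i}$, where the meridian acts by $t = e^q$.
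Therefore
\[ A_{\alpha} = H^1(E_{K_i}, \partial E_{K_i}; Q^0 \otimes_{\Q} \Q[\Z/k]). \]
Over an algebraic closure of $\F_{\theta}$, the nontrivial part of $\Q[\Z/k]$ contributes the characters $\omega t$ with $\omega^k = 1 \neq \omega$.
The residue of $t$ is a root of $\Delta$.
By the choice of $p$, the number $\omega t$ is neither $1$ nor a root of $\Delta$, so this part is acyclic.
Hence pullback is an isomorphism onto $A_{\alpha}$ from the Blanchfield module of $K_i$, with $t = e^q$ and localized at $f$.
It multiplies the form by $k$.

The number of elevations of $c$ in the class $a$ is a power of $p$, since they form an orbit of the stabilizer of $a$ in the deck group.
Define $w_{\theta}$ by substituting $t = e^q$, localizing at $f$, scaling the form by $k$, and multiplying the Witt class by this odd number.
Then the first assertion holds.
The second follows because $G'_c$ embeds in the sum of the local Witt groups, and these have no odd torsion.
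\end{proof}

\section{Reduction of words} \label{sec_5}

We keep the data $C$, $\Theta$ and $w_{\theta}$ of Section \ref{sec_4}, and isolate what Theorem \ref{thm_M} says about the word $[K_1] \cdots [K_r]$.

\begin{defn}
Let $s_1 \cdots s_r$ be any word with $s_i \in G'_{c_i}$ and $c_i \in C$.
A \textit{Lagrangian system} on it consists of hermitian spaces $V_{\theta, i}$ over $\F_{\theta}$ and Lagrangians $P_{\theta} \subset \bigoplus_i V_{\theta, i} \otimes \K_{\theta}$, for $\theta \in \Theta$, such that:

(i) $V_{\theta, i}$ represents $w_{\theta}(s_i)$ if $\theta$ lies over $c_i$, and is zero otherwise,

(ii) if $\theta$ and $\theta'$ are linked, then for all $x, x' \in P_{\theta}$ and $y, y' \in P_{\theta'}$,
\begin{equation} \label{eq_Q}
\sum_{i < j} \langle x_i, x'_i \rangle \otimes \langle y_j, y'_j \rangle = 0 \quad \text{in } \K_{\theta} \otimes_{\Q} \K_{\theta'}.
\end{equation}
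\end{defn}

Different curves occur in different factors of $M$, and so at different heights.
Hence by Theorem \ref{thm_M} and Proposition \ref{prop_W}, the word $[K_1] \cdots [K_r]$ carries a Lagrangian system.

\begin{lem} \label{lem_red}
A word which carries a Lagrangian system is trivial in the graph product.
\end{lem}

\begin{proof}
We use induction on $r$.
Passing to reductions with respect to maximal isotropic subspaces of the $V_{\theta, i}$ preserves \eqref{eq_Q}.
So we may assume that all $V_{\theta, i}$ are anisotropic.

If some $s_i$ is zero, then all $V_{\theta, i}$ are zero, and we delete this letter.
Suppose next that $c_i = c_{i'}$ for some $i < i'$, and that all the curves between them are adjacent to $c_i$.
Then we replace $s_i$ by $s_i + s_{i'}$ and $V_{\theta, i}$ by $V_{\theta, i} \oplus V_{\theta, i'}$, and delete the letter $s_{i'}$.
This changes neither the element of the graph product nor \eqref{eq_Q}, because places over adjacent curves are not linked.
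In both cases the induction hypothesis applies.

It remains to exclude the case in which $r > 0$ and neither move is possible.
Then every $s_i$ is nonzero.
Moreover, between any two letters on the same curve there is a letter on a different curve which is not adjacent to it.

By Proposition \ref{prop_W} some $V_{\theta, 1}$ is nonzero, and hence so is $P_{\theta}$.
Define the \textit{width} of a nonzero vector to be the difference between the last and the first index in its support.
Let $x \in P_{\theta}$ have the least width among the nonzero vectors of all the Lagrangians.
By Lemma \ref{lem_an} its support has at least two elements.
Let $i_1 < i_2$ be the first two.

Choose $j$ with $i_1 < j < i_2$ such that $c_j$ is distinct from and not adjacent to $c_{i_1}$.
By Lemma \ref{lem_cov} (iii) and Proposition \ref{prop_W}, there is a place $\theta'$ over $c_j$ which is linked with $\theta$ and has $V_{\theta', j} \neq 0$.
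For $x' \in P_{\theta}$ and a $\Q$-linear map $\mu \colon \K_{\theta} \to \Q$, let $D$ be the operator on $\bigoplus_l V_{\theta', l} \otimes \K_{\theta'}$ which acts on the $l$-th summand as the scalar
\[ D_l := \mu \Bigl( \sum_{i < l} \langle x_i, x'_i \rangle \Bigr). \]
Applying $\mu \otimes 1$ to \eqref{eq_Q}, we see that $D$ maps $P_{\theta'}$ into $P_{\theta'}^{\perp} = P_{\theta'}$.

Let $l$ be an index with $c_l = c_j$ which does not lie between $i_1$ and $i_2$.
Let $x^*$ be the part of $x$ with indices between $j$ and $l$.
Its support contains exactly one of $i_1$ and $i_2$.
Thus $x^*$ is nonzero and has smaller width than $x$, so it is not in $P_{\theta} = P_{\theta}^{\perp}$.
We can therefore choose $x'$ and $\mu$ with $\mu(\langle x^*, x' \rangle) \neq 0$, which means that $D_l \neq D_j$.

Let $T$ be the product of the resulting operators $D - D_l$, one for each such $l$.
It is diagonal, preserves $P_{\theta'}$, and is invertible on the $j$-th summand.
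Its image is supported strictly between $i_1$ and $i_2$.
By the minimality of the width of $x$, we have $T P_{\theta'} = 0$.
So every vector of $P_{\theta'}$ has zero $j$-th component.
But then $V_{\theta', j} \subset P_{\theta'}^{\perp} = P_{\theta'}$, which forces $V_{\theta', j} = 0$.
This is a contradiction.
\end{proof}

We now return to an arbitrary surface $\Sigma = \Sigma_{g,n}$ with $\pi \neq 1$.

\begin{thm} \label{thm_main}
The assignment $M(\eta, K) \mapsto [K] \in G_c$, where $c$ is the curve of $\eta$, defines an epimorphism $\Phi$ from $\mathcal{J}_{g,n}$ onto the graph product of the groups $G_c$ over $\mathcal{X}$.
\end{thm}

\begin{proof}
The inverse of a generator is a generator on the same curve with the opposite class.
So we only have to show that a topologically null-cobordant product of generators gives a trivial word.
For closed $\Sigma$ this is Lemma \ref{lem_red}.

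If $n > 0$, we glue $\Sigma_{1,n}$ to $\Sigma$ along the whole boundary and obtain a closed surface $\Sigma'$.
Extension by a product is a homomorphism of homology cobordism groups, and it takes $M(\eta, K)$ to the corresponding infection over $\Sigma'$.
The curves of $\Sigma$ span an induced subgraph of the graph of $\Sigma'$, as one sees from a hyperbolic metric in which $\partial \Sigma$ is geodesic.
The map $H_1(\Sigma) \to H_1(\Sigma')$ is split injective, so the groups $G_c$ do not change.
Hence the graph product for $\Sigma$ embeds in that for $\Sigma'$, and the assertion follows from the closed case.

Surjectivity is clear.
\end{proof}

Let $\mathcal{C}$ be the knot concordance group, in the same category as $\mathcal{H}_{g,n}$.
For a simple curve $c$, the map $K \mapsto T_c(K)$ is a homomorphism $\mathcal{C} \to \mathcal{H}_{g,n}$.
It is the composite of the homomorphism $\mathcal{C} \to \mathcal{H}_{0,2}$ of \cite[Section 2.2]{CFK} with the extension from an annular neighborhood of $c$.
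The images for disjoint curves commute.

\begin{cor} \label{cor_S}
For each simple curve $c$ let $\mathcal{A}_c \subset \mathcal{C}$ be a subgroup which injects into $G_c$.
Then the homomorphisms $T_c$ embed the graph product of the $\mathcal{A}_c$ over $\mathcal{X}^s$ in $\mathcal{H}_{g,n}$.
\end{cor}

\begin{proof}
The composite with $\Phi$ is a map of graph products which is induced by injections of the vertex groups.
Such a map is injective, because it takes reduced words to reduced words \cite{Gr}.
\end{proof}

The signature functions of the positive torus knots are linearly independent \cite{Li}.
So the subgroup $\mathcal{T} \subset \mathcal{C}$ generated by torus knots is free abelian and injects into $\overline{\mathcal{G}}$, and we may take $\mathcal{A}_c = \mathcal{T}$ for all $c$.
The figure-eight knot has order $2$ both in $\mathcal{C}$ and in $\mathcal{G}$.
A homologically nontrivial simple curve is indivisible in homology, so Theorem \ref{thm_I2} (ii) follows as well.

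\begin{cor} \label{cor_M}
We have $\mathcal{J}_{g,n} \cap \mathcal{M}_{g,n} = 1$.
The subgroup generated by $\mathcal{M}_{g,n}$ and the $T_c(\mathcal{T})$ is the semidirect product of the graph product of copies of $\mathcal{T}$ over $\mathcal{X}^s$ and $\mathcal{M}_{g,n}$, which acts by permuting the curves.
\end{cor}

\begin{proof}
The group $\mathcal{M}_{g,n}$ embeds in the mapping class group of the surface $\Sigma'$ used above \cite[Section 3.6]{FM}.
So for the first assertion we may assume that $\Sigma$ is closed.
By Stallings' theorem the outer action of a homology cylinder on the lower central quotients of $\pi$ is a homology cobordism invariant.
The collapse map shows that this action is trivial on $\mathcal{J}_{g,n}$.
A mapping class which acts trivially on all these quotients is trivial \cite{BL}.

Torus knots are invertible, so on $\mathcal{T}$ the map $T_c$ does not depend on the orientation of $c$.
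Hence conjugation by a mapping class permutes the $T_c$ as it permutes the curves.
The second assertion now follows from Corollary \ref{cor_S}.
\end{proof}

\begin{rem}
If $g = 0$, then $T_c(K)$ is the exterior of a boundary string link with $n - 1$ strands.
Thus the graph products of Corollary \ref{cor_S} also embed in the concordance group of string links.
\end{rem}

Finally we consider homology cylinders of higher order.
For a nontrivial element $\gamma$ of the derived subgroup $\pi^{(m)}$, Kitayama~\cite[Section 4]{Ki} constructs cylinders $M(\gamma, K)$ and shows that they represent elements of $\mathcal{IH}_{g,n}^{(m)}$.
They are infections along a particular framed knot representing $\gamma$, by $K$ up to mirror image and orientation.

\begin{cor} \label{cor_K}
Suppose that $\chi(\Sigma) < 0$ and $m \geq 0$.
There are $\gamma_1, \gamma_2, \ldots \in \pi^{(m)}$ such that the subgroup of $\mathcal{H}_{g,n}$ generated by the $M(\gamma_i, K)$, for all $i$ and $K$, maps onto the free product of infinitely many copies of $\overline{\mathcal{G}}$.
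If $K$ is the trefoil, then the $M(\gamma_i, K)$ freely generate a subgroup of $\mathcal{IH}_{g,n}^{(m)}$ which injects into $\mathcal{H}_{g,n}$.
\end{cor}

\begin{proof}
We regard $\pi$ as a convex cocompact Fuchsian group.
The nontrivial normal subgroup $\pi^{(m+1)}$ has the same limit set, and the pairs of fixed points of its elements are dense among pairs of limit points.
The limit set has no isolated points, while the axes of one conjugacy class form a locally finite family.
We can therefore choose $\gamma_1, \gamma_2, \ldots \in \pi^{(m+1)}$ whose axes cross pairwise and project to distinct closed geodesics.
Since $\pi/\pi^{(m+1)}$ is torsion-free, we may assume that no $\gamma_i$ is a proper power.

The corresponding curves are null-homologous and pairwise non-adjacent.
So $\Phi$ maps the subgroup in question onto the free product of the groups $G_{\gamma_i} = \overline{\mathcal{G}}$.
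The trefoil has infinite order in $\overline{\mathcal{G}}$, which gives the last assertion.
\end{proof}

\end{document}
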